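\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\E{{\mathbb E}}\def\prob{{\mathbb P}}\def\reals{{\mathbb R}}\def\ind{{\mathbb I}}
\def\normal{{\sf N}}\def\sT{{\sf T}}\def\id{{\rm I}}\def\eps{\varepsilon}
\def\Var{{\rm Var}}\def\FDR{{\rm FDR}}\def\FDP{{\rm FDP}}\def\FDX{{\rm FDX}}
\def\<{\langle}\def\>{\rangle}\def\hb{\widehat\beta}\def\hth{\widehat\theta}

\title{The Price of Data Reuse in Online Control of False Discovery Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A main motivation for online control of the false discovery rate (FDR) is the shared database: many hypotheses are tested on one dataset, and each is chosen in the light of earlier outcomes. The guarantees of alpha investing and its successors do not cover this situation, because the $p$-value of an adaptively chosen hypothesis need not be valid.

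We determine the detection threshold for this problem. An analyst submits $k$ adaptively chosen linear hypotheses about the mean of one Gaussian vector, of any dimension. We construct a rule that, with high probability, keeps the false discovery proportion below a given level at all times. In expectation it misses at most $\eps k$ of the effects that exceed a constant times $\sqrt{\log k}$ standard errors. Conversely, for effects of size $o(\sqrt{\log k})$, every rule can be forced to get asymptotically half of its decisions wrong. Hence data reuse costs exactly the order of a Bonferroni correction.

The main tool is a linear filter that estimates $k$ adaptively chosen contrasts with average squared error $O(\log k)$, which is optimal. We also treat streams of unknown length and non-Gaussian data.
\end{abstract}

\section{Introduction}

In online multiple testing, hypotheses $H_1,H_2,\dots$ arrive one at a time, and each must be accepted or rejected before the next is seen \cite{FS,AR}. Javanmard and Montanari \cite{JM} proved that monotone generalized alpha investing rules control the FDR for independent $p$-values, and gave a modified rule for dependent ones. Their first example of an online problem is a public dataset on which researchers keep testing new hypotheses. They point to two sources of dependence: the data are reused, and new hypotheses are suggested by past outcomes.

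When both are present, the difficulty goes beyond dependence. Past outcomes carry information about the noise in the data, and the next hypothesis can be aligned with that noise. Its $p$-value is then invalid even marginally, so results for arbitrarily dependent $p$-values do not apply. This leaves the following question.

\smallskip
\emph{If $k$ hypotheses are chosen adaptively and tested on the same data, how large must the effects be for an online rule to find them while controlling the FDR?}
\smallskip

Measure effects in standard errors, and suppose a positive fraction of the hypotheses is non-null, as in the mixture model of \cite{JM}. For independent tests fixed in advance, the Benjamini--Hochberg procedure \cite{BH} has high power at an effect size that does not grow with $k$, while Bonferroni needs order $\sqrt{\log k}$. For adaptively chosen tests, splitting the sample needs order $\sqrt k$, and adding noise needs about $k^{1/4}$ \cite{BNS,RZ}.

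We show that the answer is $\sqrt{\log k}$, up to constants. Thus adaptivity removes the advantage in rate that FDR control has over a Bonferroni correction for a fixed list. It costs nothing beyond that, even though the hypotheses are drawn from a continuum in arbitrary dimension.

\subsection{Contributions}

{\bf Estimation on reused data.} We give a linear filter that estimates $k$ adaptively chosen contrasts with average mean squared error at most $14(\lceil\log_2k\rceil+1)$ times that of a single planned contrast (Theorem~\ref{thm:filter}).

{\bf Online control of FDR and FDX.} We combine the filter with a form of alpha investing in which the wealth is certified by an auditor. The rule controls the FDR and the false discovery exceedance (FDX) against every analyst (Theorem~\ref{thm:fdx}).

{\bf Optimal statistical power.} The rule has high power at effect size $O(\sqrt{\log k})$, and no rule does at effect size $o(\sqrt{\log k})$ (Theorems~\ref{thm:power} and~\ref{thm:lower}).

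{\bf Extensions.} An unknown horizon costs at most a power of $\log\log k$ (Theorem~\ref{thm:infinite}). For means of bounded functions under an arbitrary distribution, the threshold is $\sqrt{(\log k)/n}$ once the sample size $n$ exceeds a fixed power of $k$ (Theorem~\ref{thm:np}).

\subsection{Further related work}

\noindent\emph{Online testing under dependence.} Rules that tolerate local or arbitrary dependence are developed in \cite{ZRJ,XR,FXR,XFR}. They all require each null $p$-value or e-value to be valid.

\smallskip
\noindent\emph{Adaptive data analysis.} Starting with \cite{DFH}, this literature mostly asks that all $k$ answers be accurate. Differential privacy achieves error about $k^{1/4}/\sqrt n$ \cite{BNS}. Fingerprinting lower bounds, which matter when $k$ is large compared with $n$, are proved in \cite{HU,SU,LT}. Family-wise guarantees for reused data appear in \cite{NB,WFRS}. For Gaussian statistics, \cite{RZ} obtain mean squared error of order $\sqrt k$. Wang, Lei and Fienberg \cite{WLF} show this is optimal for the worst of the $k$ answers, among protocols that add noise from an announced distribution. Our filter is not such a protocol, and we bound the average error.

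Gribelyuk et al.\ \cite{GLL} study whether $\widetilde O(\sqrt k/a+1/a^2)$ samples suffice for simultaneous accuracy $a$. For $k\le n$, a bound of that form means a polylogarithmic loss, and we claim no priority for polylogarithmic bounds. Our subject is the exact order under the FDR criterion. The exponent of the logarithm is essential here, since one logarithm is all that separates Benjamini--Hochberg from Bonferroni. Also, lower bounds for simultaneous accuracy do not apply to rules that may err on a constant fraction of the tests.

\smallskip
\noindent\emph{Techniques.} Lemma~\ref{lem:split} is a sequential form of Gaussian data fission \cite{TT,RY,LDWR}. The quadratic potential used for the filter is familiar from online ridge regression \cite{Vovk,AW}, and the separation into scales recalls \cite{Auer}. The auditor is analyzed by the description-length argument of \cite{DFH2,BlH}. The analyst in the lower bound performs boosting by filtering \cite{Sch}, and we track it with the impurity function of \cite{KM}.

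\subsection{Notations}

We write $\|x\|_S^2=x^\sT Sx$, and $A\preceq B$ if $B-A$ is positive semidefinite. The pseudoinverse of $Q$ is $Q^+$. Unless stated otherwise, $C$ is a universal constant that may change from line to line.

\section{Alpha investing on a reused dataset}

\subsection{Definitions}

The data are a single vector $X\sim\normal(\beta,\id_d)$, with $\beta\in\reals^d$ unknown and $d$ arbitrary. At time $t$ an analyst submits a unit vector $v_t$, which defines the hypothesis
\[
H_t:\ \theta_t=0\,,\qquad\text{where }\theta_t\equiv\<v_t,\beta\>\,.
\]
For instance, if $X$ is the response vector of a regression with known noise level, $\theta_t$ can be the standardized coefficient of any covariate in any submodel.

An \emph{online rule} returns $R_t\in\{0,1\}$, where $1$ means rejection, as a function of $X$, of $v_1,\dots,v_t$, and of a random seed. An \emph{analyst} chooses $v_t$ as a function of $R_1,\dots,R_{t-1}$ and of another seed. The two seeds and $X$ are independent. Since we take the worst case over $\beta$ and over analysts, the analyst may as well know $\beta$.

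Let $R(t)$ and $V(t)$ count the rejections and the false rejections up to time $t$. Set $\FDP(t)=V(t)/(R(t)\vee1)$ and
\[
\FDR(t)=\E\,\FDP(t)\,,\qquad \FDX_\gamma=\prob\Big(\sup_t\FDP(t)>\gamma\Big)\,.
\]
We measure power through the number of missed effects,
\[
M_\mu(t)=\#\{s\le t:\ |\theta_s|\ge\mu,\ R_s=0\}\,.
\]
Until Section~\ref{sec:ext}, the number $k$ of hypotheses is known to the rule.

The inputs of a procedure are called \emph{adaptive} if each of them, and the decision to stop, is a function of the earlier outputs and of randomness independent of the procedure's data and seed.

\subsection{A multiscale filter}

The vector $X$ carries one unit of information in each direction. The next lemma says that this budget can be spent gradually.

\begin{lemma}\label{lem:split}
There is a procedure, using $X$ but not $\beta$, with the following property. Given adaptive vectors $u_1,u_2,\dots$ with $\sum_iu_iu_i^\sT\preceq\id$, it returns $\<u_i,\beta\>+\xi_i$, where $\xi_i\sim\normal(0,1)$ is independent of the earlier outputs and of the randomness used to choose the inputs.
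\end{lemma}

In particular, $X$ can be split into independent copies $\normal(\beta,\sigma_j^2\id)$ whenever $\sum_j\sigma_j^{-2}\le1$.

Fix an integer $L\ge1$ and let $\Lambda=L+1$. The filter starts from $S_0=2\id$ and $\hb_0=0$. On receiving its $i$-th unit vector $v=v_i$, it performs three steps.
\begin{enumerate}
\item Set $S_i=S_{i-1}+vv^\sT$. Let $f$ be the normalized component of $v$ orthogonal to $v_1,\dots,v_{i-1}$, with $f=0$ if that component vanishes. Define
\[
w_0=0\,,\qquad w_\ell=2^\ell(S_i+2^\ell\id)^{-1}v\quad(1\le\ell<L)\,,\qquad w_L=w_{L+1}=v\,,
\]
and the gains $g_\ell=S_i^{-1}(w_{\ell+1}-w_{\ell-1})$ for $1\le\ell\le L$.
\item Use Lemma~\ref{lem:split} to observe
\[
y_0=\<f,\beta\>+\sqrt\Lambda\,\xi_0\,,\qquad y_\ell=\<w_\ell,\beta\>+\sqrt{\Lambda2^\ell}\,\xi_\ell\quad(1\le\ell\le L)\,.
\]
\item Return $\<v,\hb_i\>$, where $\hb_i$ solves the linear system
\begin{equation}\label{eq:update}
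\hb_i=\hb_{i-1}+y_0f+\sum_{\ell=1}^Lg_\ell\big(y_\ell-\<w_\ell,\hb_i\>\big)\,.
\end{equation}
\end{enumerate}
Roughly, $w_\ell$ is the part of $v$ in directions that have been used at most $2^\ell$ times. This is why we can afford to observe it with noise variance $\Lambda2^\ell$. The gains are chosen so that the contributions of the $L$ scales telescope.

\begin{thm}\label{thm:filter}
Let $v_1,\dots,v_N$ be adaptive unit vectors, with $N$ possibly random, such that $\sum_iv_iv_i^\sT\preceq2^L\id$. Then the filter is well defined and, for every $\beta$,
\[
\E\sum_{i=1}^N\<v_i,\hb_i-\beta\>^2\le14\,(L+1)\,\E N\,.
\]
\end{thm}

The lemma and the theorem are proved in Appendix~\ref{app:filter}. The condition on the inputs holds whenever $N\le2^L$. For data with covariance $\sigma^2\id$, rescaling multiplies the bound by $\sigma^2$.

\subsection{Audited alpha investing}\label{sec:rule}

Thresholding the filter makes few errors compared with the number of tests. FDR control needs few errors compared with the number of discoveries, which may be far smaller. We therefore let past discoveries determine how many rejections may be risked next.

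Fix $\alpha,\gamma,\eps\in(0,1)$ and set
\begin{gather*}
\delta=\Big\lceil\frac{46}{\gamma\eps}\Big\rceil^{-1},\qquad J=\Big\lceil\frac{\log(3k)}\delta\Big\rceil,\qquad T=\Big\lceil\frac kJ\Big\rceil,\qquad L=\lceil\log_2(8k)\rceil\,,\\
\tau^2=\frac{28(L+1)}\delta+8J\log\frac3\delta+4\log\frac{2k}{\alpha\wedge\delta}\,.
\end{gather*}
Split $X$ into independent copies $X',X''\sim\normal(\beta,2\id)$. The filter runs on $X'$, and an auditor holds $X''$. The rule starts with wealth $W=2$ and proceeds in rounds.
\begin{enumerate}
\item At the start of a round, set $r=\min(\lfloor W/2\rfloor,T)$ and $m=\lceil T/r\rceil$.
\item Each arriving hypothesis is \emph{examined} with probability $1/m$, using a fresh coin, and is otherwise accepted. If $H_t$ is examined, feed $v_t$ to the filter $m$ times and let $\hth_t$ be the average output. The hypothesis is \emph{flagged} if $|\hth_t|>3\tau$.
\item The round ends with its $r$-th examined hypothesis. Let
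\begin{equation}\label{eq:h}
h(x)=\frac1r\sum_{t\text{ flagged in the round}}\Big(\gamma\,\ind\{|\<v_t,x\>|>\tau\}-\ind\{|\<v_t,x\>|\le\tau\}\Big)\,.
\end{equation}
The auditor's \emph{report} $\rho\in[-1,\gamma]$ is $h(X'')$ rounded down to a multiple of $\delta$.
\item If $r\ge2$, an examined hypothesis is rejected on arrival exactly when it is flagged, and $W$ becomes $W+r\rho$ at the end of the round. If $r=1$, the report is obtained first, the examined hypothesis is rejected exactly when $\rho>0$, and $W$ becomes $W+(\rho\vee0)$.
\end{enumerate}
After $2J$ rounds the rule halts and accepts all remaining hypotheses. Each decision is made before the next hypothesis arrives.

If $r\ge2$ then $r\le W/2\le W-2$. Hence $2\le W\le2+k$ at all times. A completed round feeds between $T$ and $2T$ vectors to the filter. The total is at most $4JT\le8k$ if $T\ge2$, and at most $k$ if $T=1$. So Theorem~\ref{thm:filter} applies.

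\section{Control of false discovery rate and exceedance}

\begin{thm}\label{thm:fdx}
For every $d$, every $\beta$ and every analyst, audited alpha investing satisfies $\FDX_\gamma\le\alpha$. Consequently,
\[
\sup_{t\le k}\FDR(t)\le\E\sup_{t\le k}\FDP(t)\le\gamma+\alpha\,.
\]
\end{thm}

The proof is in Appendix~\ref{app:fdx}. It rests on the fact that, for fixed $\gamma$ and $\eps$, the auditor releases only $O(\log k)$ bits during the whole run. It does not use the accuracy of the filter.

\section{Statistical power}

The following guarantee places no restriction on how the effects are ordered or chosen.

\begin{thm}\label{thm:power}
For every $d$, every $\beta$ and every analyst, audited alpha investing satisfies $\E M_\mu(k)\le\eps k$ whenever $\mu\ge5\tau$. In particular, this holds if
\begin{equation}\label{eq:mu}
\mu^2\ge C\Big\{\frac{\log(2/(\gamma\eps))}{\gamma\eps}\,\log(3k)+\log\frac1\alpha\Big\}\,.
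\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:power}. If at least $\pi_1k$ hypotheses have effects of size $\mu$ or more, the expected fraction of them that is discovered is at least $1-\eps/\pi_1$.

The next theorem shows that the factor $\log k$ is needed by every rule, whatever its computational cost.

\begin{thm}\label{thm:lower}
Let $k\ge2$, $d\ge\lceil\sqrt k\rceil$ and $\mu>0$. For every online rule there are a vector $\beta$ and an analyst, with all effects $\theta_t$ in $\{0,\mu\}$, such that
\begin{equation}\label{eq:lower}
\FDR(k)+\frac{\E M_\mu(k)}k\ \ge\ \frac{\E V(k)+\E M_\mu(k)}k\ \ge\ \frac12-\frac{C(1+\mu^2)}{\log k}\,.
\end{equation}
\end{thm}

Together, these results identify the threshold.

\begin{coro}\label{coro:main}
Let $k\to\infty$ with $d\ge\lceil\sqrt k\rceil$. Let $\mathcal R$ be the infimum over online rules of the supremum, over $\beta$ and analysts, of $\FDR(k)+\E M_\mu(k)/k$. Then
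\[
\mathcal R\to0\quad\text{if }\frac{\mu^2}{\log k}\to\infty\,,\qquad\qquad\liminf\mathcal R\ge\frac12\quad\text{if }\frac{\mu^2}{\log k}\to0\,.
\]
Further, the minimax average mean squared error for estimating $k$ adaptive unit contrasts is $\Theta(\log k)$.
\end{coro}

Theorem~\ref{thm:lower} and Corollary~\ref{coro:main} are proved in Appendix~\ref{app:lower}.

\begin{remark}
The analyst in the proof repeats hypotheses, but forbidding repetitions does not help. Fix $c\in(0,1)$ and add $k$ coordinates of mean zero. Replace the $t$-th vector $v_t$ by $\sqrt c\,v_t$ plus $\sqrt{1-c}$ times the $t$-th new coordinate vector, and divide $\beta$ by $\sqrt c$. All pairwise correlations are then at most $c$. The new coordinates are pure noise, so \eqref{eq:lower} holds with $\mu^2/c$ in place of $\mu^2$ in its last term.
\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Streams of unknown length}

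\begin{thm}\label{thm:infinite}
For all $\alpha,\gamma,\eps\in(0,1)$, there are a constant $C=C(\alpha,\gamma,\eps)$ and an online rule for an infinite stream with the following properties. For every $d$, $\beta$ and analyst, $\FDX_\gamma\le\alpha$ and, for all $t\ge16$,
\[
\E M_{\mu_t}(t)\le\eps t\,,\qquad\text{where }\mu_t=C\sqrt{\log t}\,(\log\log t)^2\,.
\]
\end{thm}

The proof is in Appendix~\ref{app:infinite}. By Theorem~\ref{thm:lower}, only the iterated logarithm could be improved.

\subsection{Non-Gaussian data}

Suppose now that the data are $3n$ i.i.d.\ draws from an unknown law $P$ on an arbitrary space. The analyst submits measurable functions $q_t$ with values in $[-1,1]$, and $\theta_t=\sqrt n\,\E_Pq_t$. This is the statistical query model of \cite{DFH}.

\begin{thm}\label{thm:np}
In this model there is an online rule such that, for every $n$, $P$ and analyst, $\FDX_\gamma\le\alpha$ and, under condition \eqref{eq:mu},
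\[
\E M_\mu(k)\le\big(\eps+Ck^5/\sqrt n\big)\,k\,.
\]
Conversely, if $\mu^2\le n/3$ and the sample space is $\reals^{\lceil\sqrt k\rceil}$, then every rule satisfies \eqref{eq:lower} for some $P$ and some analyst.
\end{thm}

The proof is in Appendix~\ref{app:np}.

\section{Discussion}

When non-nulls form a positive fraction of the stream, a dataset shared by $k$ adaptive tests is worth a fraction of order $1/\log k$ of its size to each of them. For a database that promises fixed power at a fixed effect size, as in \cite{AR}, a sample size of order $\log k$ is therefore necessary and sufficient in the Gaussian model.

Several questions remain. Our power guarantee has the form $\eps k$, and does not determine the threshold when the non-nulls are a vanishing fraction of the stream. The constants are large, and we have not optimized their dependence on $\gamma$ and $\eps$. The rule skips hypotheses at random while its wealth is low, which one would like to avoid in practice. Finally, the power of $k$ in Theorem~\ref{thm:np} is unlikely to be the right one.

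\appendix

\section{The filter (Proof of Lemma~\ref{lem:split} and Theorem~\ref{thm:filter})}\label{app:filter}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Condition on the randomness used to choose the inputs. We maintain a matrix $Q$ and a vector $Z$ such that $Z\sim\normal(Q\beta,Q)$ given the past outputs. Initially $Q=\id$ and $Z=X$, and $Q$ will always equal $\id$ minus the sum of $u_iu_i^\sT$ over past inputs.

The next input $u$ satisfies $uu^\sT\preceq Q$. Hence $c=Q^+u$ satisfies $Qc=u$ and $0\le\<c,u\>\le1$. Output
\[
Y=\<c,Z\>+\sqrt{1-\<c,u\>}\;G\,,
\]
with $G$ a fresh standard normal. Given the past, $(Y,Z)$ is Gaussian, $Y$ has mean $\<u,\beta\>$ and variance $1$, and the covariance of $Z$ and $Y$ is $u$. So $Z-uY$ is independent of $Y$, with law $\normal\big((Q-uu^\sT)\beta,\,Q-uu^\sT\big)$. Replace $(Q,Z)$ by $(Q-uu^\sT,Z-uY)$ and continue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
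\emph{The observations are available.} The inputs to Lemma~\ref{lem:split} are the vectors $f/\sqrt\Lambda$ and $w_\ell/\sqrt{\Lambda2^\ell}$. The nonzero vectors $f$ are orthonormal, so $\sum_iff^\sT\preceq\id$. For $1\le\ell<L$, put $s=2^\ell$ and $B=S_i+s\id$. By the Sherman--Morrison formula,
\[
(S_{i-1}+s\id)^{-1}-(S_i+s\id)^{-1}=\frac{B^{-1}vv^\sT B^{-1}}{1-v^\sT B^{-1}v}\succeq\frac{w_\ell w_\ell^\sT}{s^2}\,.
\]
Summing over $i$ gives $\sum_iw_\ell w_\ell^\sT\preceq2^\ell\id$. For $\ell=L$ this bound is the assumption. Thus each of the $\Lambda$ families of inputs uses at most $\id/\Lambda$, as required.

\emph{The update.} Let $A=\sum_{\ell=1}^Lg_\ell w_\ell^\sT$. For every $x\in\reals^d$ we have the telescoping identity
\begin{equation}\label{eq:tele}
x^\sT S_iAx=\sum_{\ell=1}^L\Big(\<w_{\ell+1},x\>\<w_\ell,x\>-\<w_\ell,x\>\<w_{\ell-1},x\>\Big)=\<v,x\>^2\,.
\end{equation}
In particular $x^\sT S_i(\id+A)x>0$ for $x\ne0$, so \eqref{eq:update} has a unique solution.

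Let $\Pi_i$ be the projection on the span of $v_1,\dots,v_i$. This span is invariant under $S_i$, so it contains $f$, all $w_\ell$ and $g_\ell$, and $\hb_i$. Put $e_i=\hb_i-\Pi_i\beta$, so that $e_0=0$. Since $\Pi_i\beta=\Pi_{i-1}\beta+\<f,\beta\>f$, equation \eqref{eq:update} reads
\[
(\id+A)e_i=e_{i-1}+\zeta\,,\qquad\zeta=\sqrt\Lambda\,\Big(\xi_0f+\sum_{\ell=1}^L2^{\ell/2}\xi_\ell\,g_\ell\Big)\,.
\]
Let $a_i=\<v,e_i\>$, which is the error of the $i$-th output, and let $b=\<v,Ae_i\>$. As $S_i\succeq2\id+vv^\sT$, we have $v^\sT S_i^{-1}v\le1/3$. By Cauchy--Schwarz, $3b^2\le\|Ae_i\|_{S_i}^2$. Using \eqref{eq:tele} and $(a_i+b)^2\le\frac32a_i^2+3b^2$, we obtain
\begin{equation}\label{eq:pot}
\|e_{i-1}+\zeta\|_{S_{i-1}}^2=\|e_i\|_{S_i}^2+2a_i^2+\|Ae_i\|_{S_i}^2-(a_i+b)^2\ \ge\ \|e_i\|_{S_i}^2+\tfrac12a_i^2\,.
\end{equation}

\emph{The noise.} Write $w_\ell=\phi_\ell(S_i)v$, where $0=\phi_0\le\phi_1\le\dots\le\phi_{L+1}=1$ and $\phi_\ell(\lambda)=2^\ell/(\lambda+2^\ell)$ for $1\le\ell<L$. For every $\lambda\ge2$, the bound $\phi_{\ell+1}\le1$ gives
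\[
\sum_{\ell=1}^L\frac{2^\ell\big(\phi_{\ell+1}(\lambda)-\phi_{\ell-1}(\lambda)\big)^2}\lambda\le\frac2\lambda+\sum_{j\ge1}\frac{2^{j+1}\lambda}{(\lambda+2^j)^2}\le1+4\int_0^\infty\frac{\lambda\,{\rm d}s}{(\lambda+s)^2}=5\,.
\]
By the spectral theorem, $\sum_\ell2^\ell\|g_\ell\|_{S_i}^2\le5$. Also $\|f\|_{S_{i-1}}^2\le2$ and $S_{i-1}\preceq S_i$. Hence, given the past, $\zeta$ has mean zero and $\E\|\zeta\|_{S_{i-1}}^2\le7\Lambda$. By \eqref{eq:pot},
\[
\|e_i\|_{S_i}^2+\frac12\sum_{j\le i}a_j^2-7\Lambda i
\]
is a supermartingale started at zero. Taking traces in the assumption shows that $N\le d\,2^L$. Optional stopping at $N$ completes the proof.
\end{proof}

\section{FDX control (Proof of Theorem~\ref{thm:fdx})}\label{app:fdx}

For a completed round and $x\ge0$, let
\[
G(x)=\frac1r\sum_{t\text{ flagged in the round}}\Big(\gamma\,\ind\{|\theta_t|>x\}-\ind\{|\theta_t|\le x\}\Big)\,.
\]
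Call the report \emph{sound} if $G(2\tau)-\delta\le\rho\le G(0)$. Let $\mathcal E$ be the event that all reports are sound. The theorem follows from the next two lemmas.

\begin{lemma}\label{lem:sound}
We have $\prob(\mathcal E^c)\le\alpha\wedge\delta$.
\end{lemma}
\begin{proof}
Condition on $X'$, the filter's seed, the coins and the analyst's seed, which are jointly independent of $X''$. The run is then determined by the reports. There are at most $2J$ reports, each taking at most $3/\delta$ values. So every submitted vector belongs to a set of at most $k(3/\delta)^{2J}$ vectors that does not depend on $X''$.

By a union bound, all of these vectors satisfy $|\<v,X''-\beta\>|\le\tau$, except with probability at most $2k(3/\delta)^{2J}e^{-\tau^2/4}\le\alpha\wedge\delta$. When they do, $G(2\tau)\le h(X'')\le G(0)$ in every round. Rounding loses at most $\delta$.
\end{proof}

\begin{lemma}\label{lem:wealth}
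On $\mathcal E$, we have $V(t)\le\gamma R(t)$ for all $t$.
\end{lemma}
\begin{proof}
Let $D=\gamma R-V$. We show that $D\ge W-2$ at the start of each round, and that $D\ge0$ throughout. Initially $D=W-2=0$.

During a round with $r\ge2$, the quantity $D$ drops by at most $r\le W-2$, so it stays nonnegative. Over the whole round it changes by at least $rG(0)\ge r\rho$, which is the change in $W$.

In a round with $r=1$, nothing changes unless $\rho>0$. In that case $G(0)>0$, so the rejection is correct, and $D$ grows by $\gamma\ge\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:power}}\label{app:power}

Call a hypothesis \emph{strong} if $|\theta_t|\ge5\tau$. Call an examined hypothesis \emph{inaccurate} if $|\hth_t-\theta_t|>\tau$. In round $j$, whose parameters are $r_j$ and $m_j$, let $K_j$ count the examined strong hypotheses and $I_j$ the inaccurate ones.

Until the rule halts, each hypothesis causes one input to the filter in conditional expectation. The expected number of inputs is thus at most $k$. By Jensen's inequality and Theorem~\ref{thm:filter} with $\sigma^2=2$, we get $\tau^2\,\E\sum_jm_jI_j\le28(L+1)k$. Together with Lemma~\ref{lem:sound}, this gives
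\begin{equation}\label{eq:two}
\prob(\mathcal E^c)\le\delta\,,\qquad\E\sum_jm_jI_j\le\delta k\,.
\end{equation}
The rest of the proof uses only \eqref{eq:two} and the fact that reports lie in $[-1,\gamma]$. A strong hypothesis can be missed in three ways.

\smallskip
\emph{It arrives after the rule has halted.} Let $\nu_t$ be the number of filter inputs caused by $H_t$, with the convention $\nu_t=1$ after halting. The variables $\nu_t-1$ are martingale differences with variance at most $T-1\le k/J$. Halting requires at least $2JT\ge2k$ inputs, and hence $\sum_{t\le k}(\nu_t-1)\ge k$. By Chebyshev's inequality, this has probability at most $1/J\le\delta$. These misses contribute at most $\delta k$ in expectation.

\smallskip
\emph{It is examined but not rejected.} An accurate strong hypothesis is flagged. It is then rejected if $r\ge2$. On $\mathcal E$ it is also rejected if $r=1$, because $\rho\ge\gamma-\delta>0$. By \eqref{eq:two}, these misses contribute at most $2\delta k$.

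\smallskip
\emph{It arrives before halting and is not examined.} The coin for $H_t$ is tossed after $v_t$ is chosen. So the expected number of these misses equals $\E\sum_j(m_j-1)K_j$. We have $m_j=1$ if $r_j=T$, and in general $m_j-1\le(T-1)/r_j\le k/(Jr_j)$. The contribution is therefore at most $(k/J)\,\E U$, where
\[
U=\sum_{j:\,r_j<T}\frac{K_j}{r_j}\,.
\]

We bound $U$ through the growth of the wealth. An accurate flagged hypothesis has $|\theta_t|>2\tau$. Thus, in a completed round, $r_jG(2\tau)\ge\gamma(K_j-I_j)-I_j$. On $\mathcal E$ it follows that
\[
\rho_j\ge\frac{\gamma K_j}{r_j}-\frac{2I_j}{r_j}-\delta\,.
\]
Let $W_j$ be the wealth at the start of round $j$. Then $W_{j+1}\ge W_j+r_j\rho_j$ and $r_j/W_j\le1/2$. If $r_j<T$, we also have $r_j/W_j\ge1/4$. Since $\log(1+x)\ge\min(x/2,2x)$ for $|x|\le1/2$,
\[
\log\frac{W_{j+1}}{W_j}\ge\frac\gamma8\,\frac{K_j}{r_j}\,\ind\{r_j<T\}-\frac{2I_j}{r_j}-\delta\,.
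\]
Sum over the completed rounds, of which there are at most $2J$. The left side sums to at most $\log(1+k/2)\le\delta J$. An incomplete last round adds at most $1$ to $U$. So on $\mathcal E$,
\[
U\le1+\frac8\gamma\Big(3\delta J+2\sum_j\frac{I_j}{r_j}\Big)\,.
\]
Since $1/r_j\le m_jJ/k$, equation \eqref{eq:two} gives $\E\sum_jI_j/r_j\le\delta J$. Off $\mathcal E$ we use $U\le2J$. Hence $\E U\le1+40\delta J/\gamma+2\delta J$, and these misses contribute at most $(3\delta+40\delta/\gamma)k$.

\smallskip
The three contributions add up to at most $46\delta k/\gamma\le\eps k$. Finally, \eqref{eq:mu} implies $\mu\ge5\tau$ by the definition of $\tau$. \qed

\section{A lower bound (Proof of Theorem~\ref{thm:lower} and Corollary~\ref{coro:main})}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first inequality holds because $R(k)\vee1\le k$. For the second, by enlarging $C$ we may assume that $k$ is large and $\mu^2\le\log k$. We may also take $d=\lceil\sqrt k\rceil$, giving any other coordinates mean zero. Let $\kappa=(\log k)/(4k)$, so that $\kappa d\le1/2$.

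Draw $\beta_1,\dots,\beta_d$ independently and uniformly from $\{0,\mu\}$. The analyst will submit only coordinate vectors, so $V(k)+M_\mu(k)$ is the number of wrong decisions. It suffices to bound its expectation under this prior.

\emph{The analyst.} The analyst keeps a pool of coordinates, initially $\{1,\dots,d\}$. Let $N_t$ be its size after step $t$. At step $t$, writing $N=N_{t-1}$, the analyst submits a uniformly random coordinate from the pool. If the decision is correct, that coordinate is removed with probability
\[
\eta=1-(1-\kappa N)^2\,.
\]
If the pool is empty, the first coordinate is submitted.

\emph{The pool cannot shrink quickly.} Let $\mathcal G_t$ be generated by $X$, the rule's seed, and the submissions and removals up to step $t$. The decision at step $t$ is determined by $\mathcal G_{t-1}$ and the submitted coordinate $i$. So the likelihood of that step depends on $\beta$ only through $\beta_i$. It follows that the $\beta_i$ are independent given $\mathcal G_t$, and that a step changes only the posterior of the submitted coordinate. Define
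\[
p_i=\prob(\beta_i=\mu\,|\,\mathcal G_t)\,,\qquad Z_t=\sum_{i\text{ in the pool}}2\sqrt{p_i(1-p_i)}\ \le\ N_t\,.
\]
The terms of $Z_0$ are independent and lie in $[0,1]$. Each has mean $e^{-\mu^2/8}$, the Hellinger affinity of $\normal(0,1)$ and $\normal(\mu,1)$. Thus $\Var Z_0\le\E Z_0=de^{-\mu^2/8}$.

Condition on $\mathcal G_{t-1}$ and the submitted coordinate. Let $p$ be the posterior probability that the decision is correct, so that this coordinate contributes $z=2\sqrt{p(1-p)}$. It survives with probability $1-\eta p$. By Bayes' rule, its new contribution $z'$ equals $z\sqrt{1-\eta}/(1-\eta p)$ if it survives, and $0$ otherwise. Whatever the decision,
\[
\E z'=(1-\kappa N)z\,,\qquad\E z'^2\le z^2\,,\qquad\E(z'-z)^2\le2\kappa Nz\,.
\]
Averaging over the submitted coordinate gives
\[
\E(Z_t|\mathcal G_{t-1})=(1-\kappa)Z_{t-1}\,,\qquad\Var(Z_t|\mathcal G_{t-1})\le2\kappa Z_{t-1}\,.
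\]
Both relations also hold for an empty pool. Hence $\Var Z_t\le(1-\kappa)^2\Var Z_{t-1}+2\kappa\E Z_{t-1}$. As $\kappa\le1/2$, induction gives $\Var Z_t\le4\E Z_t$.

Let $z_*=\E Z_k=de^{-\mu^2/8}(1-\kappa)^k$, which is at least $k^{1/8}/2$. By Chebyshev's inequality, $N_k\ge z_*/2$ except with probability at most $32k^{-1/8}$. In that case the pool is never empty, and
\[
\log(d/N_k)\le k\kappa+\mu^2/8+1\,.
\]

\emph{Correct decisions shrink the pool.} Let $F(N)=\sum_{j=1}^N1/j$. Since $F(d)-F(N)\le\log(d/N)$ and $F(d)\le1+\log d$, for large $k$ we get
\[
\E\big[F(d)-F(N_k)\big]\le k\kappa+\mu^2/8+2\,.
\]
Each correct decision made while the pool is nonempty lowers $F$ by $\eta/N\ge\kappa(2-\kappa d)$ in expectation. So the expected fraction of correct decisions is at most
\[
\frac{k\kappa+\mu^2/8+2}{k\kappa\,(2-\kappa d)}+32k^{-1/8}\le\frac12+\frac{C(1+\mu^2)}{\log k}\,.\qedhere
\]
\end{proof}

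\begin{proof}[Proof of Corollary~\ref{coro:main}]
The first limit follows from Theorems~\ref{thm:fdx} and~\ref{thm:power}, with $\alpha=\gamma=\eps$ tending to zero slowly. The second follows from Theorem~\ref{thm:lower}.

For estimation, the upper bound is Theorem~\ref{thm:filter}. Conversely, given any estimator, reject when its estimate exceeds $\mu/2$. Take $\mu^2=c\log k$ with $c$ a small constant. By Theorem~\ref{thm:lower}, some $\beta$ and analyst force at least $k/4$ wrong decisions in expectation. Each of them has squared error at least $\mu^2/4$.
\end{proof}

\section{Streams of unknown length (Proof of Theorem~\ref{thm:infinite})}\label{app:infinite}

We use the following result of Bassily et al.\ \cite{BNS}. There is a mechanism that, given $b$ i.i.d.\ samples from any law, estimates the means of $Q$ adaptive functions with values in $[-1,1]$, all within $a$ with probability at least $1-p$, provided
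\[
b\ge Ca^{-2}\sqrt Q\,\log^2\big(2Q/(ap)\big)\,.
\]
In the rest of this appendix, $C$ may depend on $\alpha,\gamma,\eps$.

Cut the stream into phases $j\ge1$ of lengths $k_j=2^j$. In each phase, restart the rule of Section~\ref{sec:rule} with $k=k_j$ and with $\eps/4$ in place of $\eps$. Epoch $i\ge0$ consists of the phases $2^i\le j<2^{i+1}$. Split $X$ into independent copies $X_i',X_i''$, $i\ge0$, with variances $\sigma_i^2=2(i+1)(i+2)$. All phases of epoch $i$ share one filter, one auditor, and one threshold $\tau_i$.

\emph{The filter} runs on $X_i'$ with $L=2^{i+1}+3$, which covers all inputs of the epoch. By the end of phase $j$ it has received at most $2k_j$ inputs in expectation. So the second bound in \eqref{eq:two} holds in each phase if $\tau_i^2\ge28\sigma_i^2(L+1)/\delta$.

\emph{The auditor} must issue at most $C4^i$ reports. It splits $X_i''$ into $b_i$ i.i.d.\ copies $\normal(\beta,b_i\sigma_i^2\id)$. On these it runs the above mechanism, with $a=\delta/4$ and $p=(\alpha\wedge\delta)/((i+1)(i+2))$. We can take $b_i\le C2^i(i+1)^2$. To issue a report, it submits the function $h$ of \eqref{eq:h}, subtracts $\delta/2$ from the answer, and clips the result to $[-1,\gamma]$.

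Suppose $\tau_i^2\ge2b_i\sigma_i^2\log(16/\delta)$. For a fresh copy $x$ and a fixed unit vector $v$, we then have $\prob(|\<v,x-\beta\>|>\tau_i)\le\delta/8$. So the mean of $h$ lies between $G(2\tau_i)-\delta/4$ and $G(0)+\delta/4$, and an accurate answer gives a sound report. Summing over epochs, all reports in the stream are sound with probability at least $1-(\alpha\wedge\delta)$.

Both requirements are met by $\tau_i^2=C2^i(i+1)^4$. Applying Lemma~\ref{lem:wealth} in each phase and adding up gives $\FDX_\gamma\le\alpha$. By Appendix~\ref{app:power}, phase $j$ misses at most $\eps k_j/4$ effects of size $5\tau_i$ or more in expectation. If time $t$ lies in phase $j$ of epoch $i$, then $k_1+\dots+k_j\le4t$ and $2^i\le\log_2(2t)$. The claim follows because $\tau_i$ is increasing. \qed

\section{Non-Gaussian data (Proof of Theorem~\ref{thm:np})}\label{app:np}

\emph{The rule.} Divide the sample into three parts of size $n$, with empirical means $\E_1,\E_2,\E_3$. The auditor uses $\sqrt n\,\E_1q_t$ in place of $\<v_t,X''\>$. By Hoeffding's inequality, the proof of Lemma~\ref{lem:sound} is unchanged. So $\FDX_\gamma\le\alpha$.

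Let $\widehat\Sigma(q,q')$ be the empirical covariance in the second part. Set
\[
s_t^2=2-\widehat\Sigma(q_t,q_t)\in[1,2]\,,\qquad Y_t=\sqrt n\,\E_3q_t+s_t\omega_t\,,
\]
with $\omega_t$ fresh standard normals. The matrix $\Gamma=(\widehat\Sigma+{\rm diag}(s_t^2))/2$ is positive definite with unit diagonal.

All vectors computed by the filter, including the vectors $c$ in Lemma~\ref{lem:split}, lie in the span of its inputs. Its outputs therefore depend only on its seed and on the numbers $\<v_s,v_t\>$ and $\<v_t,X'\>$ for the inputs received so far. We run it with $\Gamma_{st}$ and $Y_t$ in place of these numbers.

\emph{Gaussian comparison.} Condition on the analyst's seed and the second part. The analyst is then a binary tree with $D<2^k$ nodes, with a function $q_a$ at each node $a$. Define $\theta_a$, $s_a$, $\widehat\Sigma$ and $\Gamma$ over all nodes. Let
\[
\Delta=\big(\sqrt n\,\E_3q_a-\theta_a\big)_a\in\reals^D\,,
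\]
and let $\Sigma$ be its covariance. For $x\in\reals^D$, let $\Psi(x)$ be the expectation of $M_\mu(k)/k$ when $\Delta$ is replaced by $x$.

Suppose that $\Delta$ is replaced by an independent $\normal(0,\widehat\Sigma)$ vector. Attaching an independent noise variable to each node does not change the law of the run. Then $(Y_a)_a\sim\normal((\theta_a)_a,2\Gamma)$. As $\Gamma$ is nonsingular, we can write $Y_a=\<v_a,X'\>$ and $\theta_a=\<v_a,\beta\>$, with unit vectors $v_a\in\reals^D$ and $X'\sim\normal(\beta,2\id)$. So \eqref{eq:two} holds, and Appendix~\ref{app:power} gives $\E\Psi(\normal(0,\widehat\Sigma))\le\eps$.

We next show that, for $p=2,3$ and every $x$,
\begin{equation}\label{eq:smooth}
\sum_{a_1,\dots,a_p}\big|\partial_{a_1}\cdots\partial_{a_p}\Psi(x)\big|\le\sqrt{p!}\;k^p\,.
\end{equation}
The function $\Psi$ is a combination, with coefficients in $[0,1]$, of the probabilities of the $2^k$ decision sequences. Each probability depends on $x$ only through the $k$ variables $x_a+s_a\omega_t$ along the corresponding path. Differentiate it at the nodes of depths $t_1,\dots,t_p$. Since $s_a\ge1$, Gaussian integration by parts inserts a factor bounded in absolute value by $|H(\omega)|$. Here $H$ is a product of Hermite polynomials of total degree $p$ that depends only on $t_1,\dots,t_p$, so $\E|H|\le\sqrt{p!}$. For fixed $x$, the decision sequences partition the probability space. Summing over them and over the $k^p$ choices of depths proves \eqref{eq:smooth}.

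The vector $\Delta$ is a normalized sum of $n$ i.i.d.\ centered vectors with entries in $[-2,2]$. Also $\E\|\normal(0,\Sigma)\|_\infty^3\le Ck^{3/2}$. Lindeberg's replacement argument with \eqref{eq:smooth} thus gives
\[
\big|\E\Psi(\Delta)-\E\Psi(\normal(0,\Sigma))\big|\le Ck^{9/2}/\sqrt n\,.
\]
Gaussian interpolation with \eqref{eq:smooth} gives
\[
\big|\E\Psi(\normal(0,\Sigma))-\E\Psi(\normal(0,\wideh\Sigma))\big|\le k^2\max_{a,a'}|\Sigma_{aa'}-\widehat\Sigma_{aa'}|\,.
\]
By Hoeffding's inequality and a union bound, this maximum has expectation at most $C\sqrt{k/n}$ over the second part. The upper bound follows.

\emph{The lower bound.} Use the construction of Appendix~\ref{app:lower} with effect size $3\mu$. Take $P=\normal(\beta/\sqrt{3n},\id_d)$, and submit $q(x)={\rm sign}(x_i)$ in place of the $i$-th coordinate vector. By sufficiency, the sample can be simulated from $X\sim\normal(\beta,\id_d)$ without knowing $\beta$. With $\Phi$ the normal distribution function, each effect is either $0$ or
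\[
\sqrt n\,\big\{2\Phi\big(\mu\sqrt{3/n}\big)-1\big\}\ge\mu\,,
\]
because $2\Phi(x)-1\ge2x/3$ on $[0,1]$. So \eqref{eq:lower} holds with a larger $C$. \qed

\end{document}
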